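\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nested radicals in quasianalytic structures]
{Nested radicals and quantifier elimination in quasianalytic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasianalytic structures eliminate quantifiers once the function $1/x$ and all roots are named, and Nowak found a Denjoy--Carleman class for which the roots cannot be left out. We prove that, for every quasianalytic system containing a non-analytic function, the roots have to be nested to unbounded depth. In fact, every finite tower of prime radicals is indispensable. For every non-analytic quasianalytic Denjoy--Carleman class, the depth needed for subsets of $\R^n$ is exactly $n-1$. No quasianalytic structure needs more, and no quasianalytic enlargement of such a class needs less than $n-2$.
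\end{abstract}

\maketitle

\section{Introduction}

Denef and van den Dries~\cite{DD} proved that $\R_{an}$ eliminates quantifiers when division is added to the language. For quasianalytic structures, Nowak~\cite{N2} and Rolin--Servi~\cite{RS} obtained elimination with division and roots. Nowak~\cite{N1} also exhibited a Denjoy--Carleman class and a definable plane curve which has no quantifier-free description without roots. One layer of roots describes that curve, so one may ask whether some fixed number of layers restores quantifier elimination. Our purpose is to show that this never happens outside the analytic case.

Let $\delta_\Q(n)$ be the least $d$ such that every subset of $\R^n$ definable in the quasianalytic structure $\R_\Q$ has a quantifier-free definition with roots nested at most $d$ deep. The theorem of~\cite{N1} says that $\delta_\Q(2)\ge1$ for one particular $\Q$. We prove the following.

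\begin{itemize}
\item If $\Q$ is any non-analytic quasianalytic system and $p_1,\dots,p_d$ are any primes, then some definable set cannot be defined without quantifiers unless one uses $d$ nested roots with indices divisible by $p_1,\dots,p_d$, in this order. Moreover, $\delta_\Q(n)$ grows at least logarithmically (Theorem~\ref{towers}).
\item We always have $\delta_\Q(n)\le n-1$ (Theorem~\ref{upper}). Equality holds for every non-analytic quasianalytic Denjoy--Carleman class, and $\delta_\Q(n)\ge n-2$ for every quasianalytic system containing such a class (Theorem~\ref{exact}).
\end{itemize}

The counterexamples are built in Section~5 from definable graphs of large codimension which cannot be detected without certain roots. Translating a set along such a graph forces one more layer of roots. For general $\Q$, the graphs come from the uniformization of Section~2 and the analyticity criterion of Section~3. For Denjoy--Carleman classes they are written down explicitly in Section~4.

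\vspace{1ex}

We work in the setting of~\cite{N1}. A \emph{quasianalytic system} $\Q$ consists of sheaves of $\R$-algebras of smooth functions on the spaces $\R^m$ which contain the polynomials, contain no non-zero flat germ, and are stable under composition, local inversion, differentiation and division by a coordinate. It is \emph{non-analytic} if some $\Q$-function is not real analytic. We write $\Q_m$ for the ring of germs at $0\in\R^m$, identify these germs with their Taylor series, and put $\Q_m^\C=\Q_m+i\Q_m$.

The language $\LL$ of $\R_\Q$ is that of ordered rings with real constants, restricted $\Q$-functions (those of class $\Q$ near $[-1,1]^m$, set to $0$ off this cube), the function $1/x$ with $1/0=0$, and the radicals $\sqrt[n]{x}$, $n\ge2$, set to $0$ for $x\le0$. Atomic formulas are written as $\tau=0$ or $\tau>0$. Besides basic o-minimality~\cite{vdD}, we use three known facts.

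\begin{itemize}
\item[(F1)] $\R_\Q$ is o-minimal and polynomially bounded~\cite{RSW}.
\item[(F2)] $\R_\Q$ eliminates quantifiers in $\LL$, and its definable functions are given piecewise by terms (\cite[Section~5]{N2}; see also~\cite{RS}).
\item[(F3)] A non-zero germ in $\Q_m$ becomes locally a monomial times a unit after finitely many blow-ups with smooth centers of class $\Q$ \cite[Theorem~5.9]{BM2}.
\end{itemize}

Let $p_1,\dots,p_d$ be positive integers. A term or a quantifier-free formula \emph{contains the tower} $(p_1,\dots,p_d)$ if it has subterms $\sqrt[n_1]{\tau_1},\dots,\sqrt[n_d]{\tau_d}$ such that $p_i\mid n_i$ for all $i$ and $\sqrt[n_i]{\tau_i}$ is a subterm of $\tau_{i+1}$ for $i<d$. Its \emph{depth} is the greatest length of a tower that it contains. A term is \emph{$p$-free} if it has no radical of index divisible by $p$; thus $1$-free means radical-free. A set, or a set germ, \emph{requires} a tower if every quantifier-free formula defining it contains that tower.

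By a quasianalytic Denjoy--Carleman class we mean the system $\Q_M$ of smooth functions with local bounds $|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|}$, where $M$ is increasing and log-convex, $M_0=1$, and
$$ \sup_{n\ge1}\,(M_{n+1}/M_n)^{1/n}<\infty,\qquad \sum_n\frac{M_n}{(n+1)M_{n+1}}=\infty . $$
It contains the analytic functions, and it is non-analytic exactly when $M_n^{1/n}\to\infty$.

\section{Uniformization of quasianalytic fields}

For an ordered abelian group $\Gamma$, let $\HH(\Gamma)=\R((X^\Gamma))$ be the Hahn field, ordered so that $X^\gamma$ is a positive infinitesimal for $\gamma>0$. Formal power series can be evaluated at its infinitesimals. If $\Gamma$ is divisible, then $\HH(\Gamma)$ is an $\LL$-structure, restricted functions being evaluated by Taylor expansion at the standard part, as in~\cite{DMM}. In general we regard $\HH(\Gamma)$ as a subfield of $\HH(\QQ\Gamma)$.

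Let $\mathcal R$ be such a Hahn structure or an elementary extension of $\R_\Q$, and let $v$ be its natural valuation. A \emph{$\Q$-field} is a subfield $K\supset\R$ of $\mathcal R$ closed under evaluation of $\Q$-germs at infinitesimals. It is closed under all operations of $\LL$ except possibly the radicals. Angle brackets denote generated $\Q$-fields. The \emph{rank} $\rk K$ of a finitely generated $\Q$-field is its least number of generators, and a \emph{basis} is a generating tuple of $\rk K$ positive infinitesimals. Any generating tuple of that length is turned into a basis by taking reciprocals, subtracting standard parts and changing signs.

An $m$-tuple $w$ of infinitesimals \emph{refines} an $m$-tuple $u$ if $u=\pi(w)$ for a $\Q$-map germ $\pi:(\R^m,0)\to(\R^m,0)$ whose Jacobian determinant is not identically zero. By quasianalyticity this relation is transitive. A \emph{normal crossing} will be an expression $\xi^\alpha U(\xi)$ with $\alpha\in\Z^m$ and $U$ a unit of $\Q_m$. The next two lemmas are a form of the rectilinearization at infinitesimals of \cite[Section~2]{N2} which does not leave the given field.

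\begin{lemma}\label{unif}
Let $u$ be a basis of a $\Q$-field $K$ of rank $m$.

{\rm (a)} Evaluation at $u$ is injective on $\Q_m$.

{\rm (b)} For every finite set $B\subset K^\times$ there is a basis $w$ refining $u$ such that each $b\in B$ is the value at $w$ of a normal crossing, whose exponent lies in $\N^m$ if $v(b)\ge0$.
\end{lemma}

\begin{proof}
Let $0\ne F\in\Q_m$. We follow $u$ through the blow-ups given by (F3). A change of local coordinates replaces a basis by $m$ infinitesimal generators. None is zero, by minimality of $m$, so up to signs they form a basis. If the center is $x_1=\dots=x_k=0$ and, say, $u_1=\max_{j\le k}u_j$, we replace $u_j$, $2\le j\le k$, by $u_j/u_1$ minus its standard part. These are local coordinates on the blow-up, and again give a basis up to signs. We end with a basis $w$ refining $u$, say $u=\pi(w)$, such that $F\circ\pi$ is a normal crossing. In particular $F(u)\ne0$, which proves (a).

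Write $\Q[u]$ for the image of $\Q_m$. If $b=F(u)/G(u)\ne0,1$, apply the above to $FG(F-G)$. Each factor becomes a normal crossing, and the exponents of $F\circ\pi$ and $G\circ\pi$ are comparable componentwise (cf.~\cite[Lemma~4.7]{BM1}). Hence $b\in\Q[w]$ if $v(b)\ge0$, and $1/b\in\Q[w]$ otherwise.

Consider the set of $b\in K$ such that every basis refining $u$ is refined by a basis $w$ with $b\in\operatorname{Frac}\Q[w]$. It is a field containing $u$, and a $\Q$-field by the last paragraph, so it equals $K$. We may therefore refine $u$ until $\Q[u]$ contains $b$ or $1/b$, according to the sign of $v(b)$, for every $b\in B$. Making the product of the corresponding germs a normal crossing gives (b).
\end{proof}

\begin{lemma}\label{terms}
Let $u,K,m$ be as above and $a\in K^n$. Let $\T$ be a finite set of terms in $x_1,\dots,x_n$ which contains the variables, is closed under subterms, and satisfies $\tau(a)\in K$ for $\tau\in\T$. Then there are a basis $w$ refining $u$, a real $\eta>0$, and $G_\tau$ $(\tau\in\T)$, each zero or a normal crossing, such that
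$$ \tau(a)=G_\tau(w),\qquad \tau(G_{x_1}(\xi),\dots,G_{x_n}(\xi))=G_\tau(\xi)\quad\text{for }\xi\in(0,\eta)^m . $$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{unif}(b) to the non-zero elements among $\tau(a)$ and $1\pm\tau(a)$. This defines $G_\tau$. By Lemma~\ref{unif}(a), each $1\pm G_\tau$ is also zero or a normal crossing. A normal crossing has the same sign at $w$ as on a small cube $(0,\eta)^m$. So the case distinctions in the definitions of the function symbols come out the same way at $w$ and at $\xi$. We now use induction on terms. The identity needed at each step, such as $G_\tau^k=G_\sigma$ for $\tau=\sqrt[k]{\sigma}$, or $G_\tau=f(G_{\sigma_1},\dots,G_{\sigma_k})$ with bounded $G_{\sigma_i}\in\Q_m$, holds at $w$. By Lemma~\ref{unif}(a) it holds identically.
\end{proof}

\begin{corollary}\label{hahn}
If $\Gamma$ is divisible, then $\HH(\Gamma)$ is an elementary extension of $\R_\Q$. Every type over $\R_\Q$ in finitely many variables is realized in such a field.
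\end{corollary}

\begin{proof}
By Lemma~\ref{terms}, a quantifier-free formula satisfiable in $\HH(\Gamma)$ is satisfiable in $\R$. Thus $\HH(\Gamma)$ is a substructure of an elementary extension of $\R_\Q$. Substructures are elementary, by (F2) and definable choice.

Let $y\notin\HH(\Gamma)$ lie in an elementary extension of $\HH(\Gamma)$. Since $\HH(\Gamma)$ is spherically complete and both residue fields are $\R$, there is $b\in\HH(\Gamma)$ with $\gamma=v(y-b)\notin\Gamma$. One of $b\pm X^\gamma\in\HH(\Gamma+\QQ\gamma)$ realizes the cut of $y$ over $\HH(\Gamma)$, and hence its type. The second assertion follows by induction on the number of variables.
\end{proof}

We use the same letter for a definable set and its extension to $\mathcal R$. A term is \emph{regular} at a real point if, near that point, it is either identically zero or a nowhere vanishing $\Q$-function.

\begin{lemma}\label{roots}
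Let $u$ be a basis of $K$, let $m=\rk K$, and let $\T$ be a finite set of terms in $m$ variables closed under subterms. Then $L=K\langle\tau(u):\tau\in\T\rangle$ has rank at most $m$. If $\rk L=m$, then $u$ belongs to a definable set $D\subset\R^m$ at every real point of which all terms of $\T$ are regular.
\end{lemma}

\begin{proof}
The field $L$ arises from $K$ by successive adjunctions of roots. Consider one of them, $K\langle t\rangle$ with $t>0$ and $t^q\in K$. After refining $u$ we have $t^q=u^\alpha U(u)$, and $U^{1/q}\in\Q_m$. So $K\langle t\rangle$ is generated by $u^{\lambda_1},\dots,u^{\lambda_m}$, where the $\lambda_i$ form a basis of the lattice $\Z^m+\Z\alpha/q$. Thus the rank does not increase.

If it stays equal to $m$, turn these generators into a basis $w$. Then $u=\rho(w)$ for a rational map $\rho$ with non-zero Jacobian. Choose a basis $w'$ refining $w$, say $w=\pi'(w')$, with $u\in\Q[w']^m$. By Lemma~\ref{unif}(a), $\rho\circ\pi'$ is a $\Q$-map germ, so $w'$ refines $u$.

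Consequently, if $\rk L=m$, some basis $w$ of $L$ refines $u$, say $u=\pi(w)$. We may assume that it satisfies Lemma~\ref{terms} for $a=u$. Let $D$ be the image under $\pi$ of the set of points of $(0,\eta)^m$ at which $\pi$ is a local diffeomorphism. All terms of $\T$ are regular on $D$, and $u\in D$ by Lemma~\ref{unif}(a).
\end{proof}

\begin{theorem}\label{upper}
For every quasianalytic system $\Q$ and every $n\ge1$, we have $\delta_\Q(n)\le n-1$.
\end{theorem}

\begin{proof}
Let $a,a'$ be $n$-tuples in an elementary extension which satisfy the same quantifier-free formulas of depth at most $n-1$. By compactness it suffices to show that they have the same type.

Let $K_j(a)$ be the $\Q$-field of values at $a$ of terms of depth at most $j$, and let $r_j$ be the rational rank of its value group. By Lemma~\ref{roots}, every finite subset of $K_j(a)$ lies in a $\Q$-subfield of rank at most $n$. So $r_j\le n$ by Lemma~\ref{unif}(b). For $j\le n-1$, the map $\tau(a)\mapsto\tau(a')$ is an isomorphism of ordered fields $K_j(a)\to K_j(a')$ which respects the restricted functions.

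Suppose that $r_j=r_{j-1}$ for some $0\le j\le n-1$, where $r_{-1}=0$. Then the value group of $K_j(a)$ is zero or is the divisible hull of that of $K_{j-1}(a)$. Positive elements of value $0$ have roots in any $\Q$-field, so $K_j(a)$ is closed under roots. Our map is then an isomorphism of $\LL$-structures, and (F2) applies.

Otherwise $r_{n-1}=n$. Take a $\Q$-subfield of $K_{n-1}(a)$ of rank $n$ containing $a$ and $n$ elements with $\QQ$-independent values. By Lemma~\ref{unif}(b) it has a basis $w$ with $\QQ$-independent values. Let $w'$ be the image of $w$. The same terms express $a$ through $w$ and $a'$ through $w'$, so it suffices to compare the types of $w$ and $w'$. By (F2) and the above bound on rational ranks, the value group of the definable closure of $w_1,\dots,w_{k-1}$ is $\sum_{i<k}\QQ v(w_i)$. It does not contain $v(w_k)$. The cut of $w_k$ over this closure is therefore determined by the inequalities between monomials in $w$. These are the same for $w'$, and we conclude by o-minimality and induction on $k$.
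\end{proof}

\section{Rotation of quasianalytic germs}

Fix a prime $p$, and let $\UU$ be the group of complex roots of unity whose order is a power of $p$. It is divisible, and dense in the unit circle. By a \emph{character} of an ordered abelian group $\Gamma$ we mean a homomorphism $\chi:\Gamma\to\UU$ with finite image. It defines an automorphism $\sigma_\chi$ of $\C((X^\Gamma))$, acting termwise by $X^\gamma\mapsto\chi(\gamma)X^\gamma$. Consider the following property of $\Q$.

\vspace{1ex}

\noindent $(R_p)$ \emph{Let $\chi$ be a character of $\Gamma$, let $a_1,\dots,a_k\in\HH(\Gamma)$ be non-zero infinitesimals with $\sigma_\chi(a_i)=\omega_ia_i$, $\omega_i\in\UU$, and let $F$ be a finite tuple of germs from $\Q_k$. Then there are an ordered group $\Gamma'\supset\Gamma$, a tuple $w\in\HH(\Gamma')^l$ of infinitesimals and a $\Q$-map germ $\pi:(\R^l,0)\to(\R^k,0)$ such that $a=\pi(w)$ and the formal series $F(\omega_1\pi_1,\dots,\omega_k\pi_k)$ belong to $\Q_l^\C$.}

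\begin{theorem}\label{rotation}
If $(R_p)$ holds for some prime $p$, then every $\Q$-function is analytic.
\end{theorem}

\begin{remark}
Elkhadiri--Sfouli~\cite{ES} and Parusi\'nski--Rolin~\cite{PR} derive analyticity from Weierstrass division and preparation by realizing the formal series $f(x+iy)$. We borrow this idea. Here, however, the series can only be realized along one type at a time.
\end{remark}

\begin{proof}
A smooth function which is analytic on every affine line is analytic, by the theorem of Bochnak~\cite{Bo} and Siciak~\cite{Si}. It is thus enough to treat $f\in\Q_1$. Call $Z\in\Q_l^\C$ \emph{admissible} if $Z(0)=0$ and the formal composite $f\circ Z$ belongs to $\Q_l^\C$. Admissibility is preserved when a real $\Q$-map germ vanishing at $0$ is substituted into $Z$.

\vspace{1ex}

\emph{Step 1. If $Z(x,t)$ is an admissible polynomial and $\zeta,\omega\in\UU$, then $Z(\zeta(xt^N)^e,\omega t^e)$ is admissible for some positive integers $e,N$.}

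Apply $(R_p)$ to the real and imaginary parts of $f\circ Z$, with $\Gamma=\Z^2$ ordered lexicographically, $a=(X^{(1,0)},X^{(0,1)})$ and $\chi(i,j)=\zeta^i\omega^j$. We get $a=\pi(w)$ with $Z(\zeta\pi_1,\omega\pi_2)$ admissible. By Lemma~\ref{unif} we may assume that $w$ is a basis of $\langle w\rangle$ and that $\pi_1=\xi^\alpha U$, $\pi_2=\xi^\beta V$ with positive units $U,V$. The vectors $\alpha,\beta$ are linearly independent, since $v(a_1),v(a_2)$ are. Multiplying each coordinate $\xi_i$ by suitable rational powers of $U$ and $V$, we may assume that $U=V=1$.

The system
$$ \sum\alpha_i\gamma_i=(1,0),\qquad \sum\beta_i\gamma_i=(0,1),\qquad \gamma_i>0 $$
has the solution $\gamma_i=v(w_i)$ in an extension of $\QQ^2$. By model completeness of non-trivial divisible ordered abelian groups, it has a solution $\gamma_i=(b_i,c_i)/e$ with $b_i,c_i\in\Z$ and $e\ge1$. Here $b_i\ge0$, and $Nb_i+c_i>0$ for large $N$. The substitution $\xi_i=x^{b_i}t^{Nb_i+c_i}$ turns $\pi$ into $((xt^N)^e,t^e)$.

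\vspace{1ex}

\emph{Step 2. For all $c\in\C^\times$ and $\omega\in\UU$ there is an admissible polynomial}
\begin{equation}\label{W}
W(x,t)=c\,(xt^N)^d(1+\omega t^e),\qquad d,e,N\ge1 .
\end{equation}

Let $\Sigma$ be the set of $c\in\C^\times$ such that $cx^k$ is admissible for some $k\ge1$. It contains $1$ and is stable under multiplication by positive reals. If $cx^k$ is admissible, so is $cx^k(1+t)$. By Step~1, for $c\in\Sigma$ and $\zeta,\omega\in\UU$ there is then an admissible polynomial of the form
$$ x^dP(t)=\zeta c\,(xt^N)^d(1+\omega t^e). $$
It remains to show that $\Sigma=\C^\times$.

Represent $f(x^dP(t))$ by a complex-valued $\Q$-function $H$ on a square. Each $\partial_x^jH(0,t)$ has a polynomial Taylor series at $0$, and so equals that polynomial. Hence for small $t_0>0$ the Taylor series of $H(x,t_0)$ is $f(P(t_0)x^d)$. Thus $\zeta c(1+\omega\varepsilon)\in\Sigma$ for all small $\varepsilon>0$. Taking $\omega=1$, we see that $\Sigma$ is stable under $\UU$. Taking $c=\zeta=1$ and $\omega\notin\R$, we see that it contains an open sector. Therefore $\Sigma=\C^\times$.

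\vspace{1ex}

\emph{Step 3. Every type of a non-zero infinitesimal point of $\R^2=\C$ is realized by some $Z(w)$, with $Z$ admissible and $w$ a tuple of infinitesimals in a Hahn field.}

By Corollary~\ref{hahn} the type is realized by some $z\in\C((X^\Gamma))$ with $\Gamma$ divisible. Let $cX^{\gamma_0}$ be the leading term of $z$. Fix $\omega\in\UU\setminus\R$, a polynomial $W$ as in \eqref{W}, and a linear map $\ell:\Gamma\to\QQ$ with $\ell(\gamma_0)=1$. Order $\Gamma\times\Z$ lexicographically and put $Y=X^{(0,1)}$. For $\lambda\in\C$ define an embedding of $\C((X^\Gamma))$ into $\C((X^{\Gamma\times\Z}))=\C((Y))((X^\Gamma))$ by
$$ j_\lambda\Big(\sum c_\gamma X^\gamma\Big)=\sum c_\gamma(1+\lambda Y^e)^{\ell(\gamma)}X^\gamma . $$
It commutes with evaluation of formal series. The map $j_1$ also preserves real elements and their order, so it restricts to an $\LL$-embedding $\HH(\Gamma)\to\HH(\Gamma\times\QQ)$. Hence $j_1(z)$ has the same type as $z$.

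Write $j_\omega(z)=c(A+\omega B)$ with $A,B$ real. Their leading terms are $X^{\gamma_0}$ and $Y^eX^{\gamma_0}$. So
$$ t=(B/A)^{1/e},\qquad x=A^{1/d}t^{-N} $$
are infinitesimals of $\HH(\Gamma\times\Z)$, and $W(x,t)=j_\omega(z)$. Let $\chi$ be a character of $\Gamma\times\Z$ which is trivial on $\Gamma$ and satisfies $\chi(0,1)^e=\omega^{-1}$. Then $\sigma_\chi(j_\omega(z))=j_1(z)$.

Grouping the terms of $x$ and $t$ according to the value of $\chi$, write $(x,t)=\Lambda(a)$, with $\Lambda$ a real linear map and $a$ as in $(R_p)$. Apply $(R_p)$ to the real and imaginary parts of $f\circ W\circ\Lambda$. The germ $Z=W(\Lambda(\omega_1\pi_1,\dots,\omega_k\pi_k))$ is admissible, and $Z(w)=\sigma_\chi(W(x,t))=j_1(z)$.

\vspace{1ex}

\emph{Step 4. Let $f_k$ be the Taylor polynomial of $f$ of degree less than $k$. There is a definable complex-valued function $h$ on a punctured disc about $0$ such that}
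\begin{equation}\label{asym}
|h(z)-f_k(z)|\le C_k|z|^k\qquad\text{for all }k .
\end{equation}

Take $Z,w$ as in Step~3, and let $\rho=\max(|\operatorname{Re}Z(w)|,|\operatorname{Im}Z(w)|)$. Apply Lemma~\ref{unif} to the entries of $w$, to $\rho$, and to the real and imaginary parts of $Z(w)/\rho$. This allows us to assume that $Z=\xi^\alpha V$ with $V$ a unit of $\Q_l^\C$.

Represent $V$ and $H=f\circ Z$ near a closed cube $I$ centered at $0$ on which $V$ has no zero. The Taylor series of $H-f_k(Z)$ is divisible by $\xi^{k\alpha}$. By quasianalyticity, its derivatives in $\xi_i$ of order less than $k\alpha_i$ vanish on the whole section $\xi_i=0$ of the cube. So $H-f_k(Z)$ is a smooth multiple of $\xi^{k\alpha}$, and $|H-f_k(Z)|\le C_k|Z|^k$ on $I$. Composing $H$ with a definable section of $Z|_I$ gives \eqref{asym} on the definable set $Z(I)$, which belongs to the given type. By compactness of the space of types, finitely many such sets cover a punctured disc. Define $h$ piecewise.

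\vspace{1ex}

\emph{Step 5. The function $h$ is holomorphic near $0$.}

By \eqref{asym}, the oscillation of $h$ at a point $z$ is $O(|z|^k)$ for all $k$. It is definable, so by (F1) it vanishes for small $z$. Thus $h$ is continuous on a smaller punctured disc. It is of class $C^2$ on a definable open set $\Omega$, the complement of finitely many points and $C^1$ arcs.

Suppose that $\bar\partial h\ne0$ at points of $\Omega$ arbitrarily near $0$. Choose such points $z(r)$ definably, with $|z(r)|=r$. By (F1) there is an integer $\nu\ge2$ such that, for small $r$, we have $|\bar\partial h(z(r))|\ge r^\nu$, the disc of radius $r^\nu$ about $z(r)$ lies in $\Omega$, and the second derivatives of $h$ are bounded by $r^{-\nu}$ on that disc. Taylor's formula for $h-f_{5\nu}$, with increments of length $r^{3\nu}$, shows that its gradient at $z(r)$ is $O(r^{2\nu})$. As $\bar\partial f_{5\nu}=0$, this is a contradiction.

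By Morera's theorem and the removability of isolated singularities, $h$ extends holomorphically to a neighbourhood of $0$. On the real axis $f-h$ is definable and flat at $0$, so it vanishes near $0$ by (F1).
\end{proof}

\section{Transcendental graphs in Denjoy--Carleman classes}

In this section $\Q_M$ is a non-analytic quasianalytic Denjoy--Carleman class, $\Q\supset\Q_M$ is a quasianalytic system, and terms are those of $\R_\Q$. Let $E\subset[0,1]$ be the Cantor set.

\begin{theorem}\label{graphs}
For every $N\ge1$ there is a map $g:\R\times[0,\infty)\to\R^N$, with $g(x,0)=0$ and $g(x,t^2)$ of class $\Q_M$, which has the following property. Given $x_0\in E$ and finitely many radical-free terms, there are points $(x,s,g(x,s))$ with $x\in E$ and $s>0$, arbitrarily near $(x_0,0,0)$, at which all these terms are regular.

One such map works for all $\Q\supset\Q_M$. If $\Q=\Q_M$, there is also one which is smooth and does not depend on $x$.
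\end{theorem}

We first give a criterion. It follows the Taylor remainders of $g$ through blow-ups, as is done in~\cite{RSS} for solutions of differential equations. If $g(x,t^2)$ is of class $\Q$, then $g$ has an asymptotic expansion $\hat g$ in powers of $s$ whose coefficients are $\Q$-functions on $\R$. For $e\in\R$, let $\mathcal A_i(e)$ be the smallest subset of $\R[[x-e,s]]$ which contains $x,s,\hat g_1,\dots,\hat g_{i-1}$ and is closed under substitution into $\Q$-functions and under exact division by $s$. Put
$$ E_i=\{e\in\R:\ \hat g_i\notin\mathcal A_i(e)\}. $$

\begin{lemma}\label{criterion}
Let $g(x,t^2)$ be of class $\Q$ and $g(x,0)=0$. If each point of $E$ is an accumulation point of every $E_i$, then $g$ has the property stated in Theorem~\ref{graphs}.
\end{lemma}

\begin{proof}
Let $P_k$ be the truncation of $\hat g$ at degree $k$ in $s$, and put $z^{[k]}=(\hat g-P_k)/s^k$. We claim that
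\begin{equation}\label{indep}
H(x,s,z^{[k]})\ne0
\end{equation}
for every $x_0\in E$ and every non-zero $\Q$-germ $H(x,s,z)$ at $(x_0,0,0)$.

Otherwise take a counterexample involving only $x,s,z_1,\dots,z_i$, with $i$ minimal; then $i\ge1$. Not all the derivatives $\partial_{z_i}^jH$ vanish on $z^{[k]}$. Indeed, if they did, then by Taylor's formula so would their restrictions to $z_i=0$, and minimality would give $H=0$. Replacing $H$ by a derivative, we may thus assume that
$$ H(x,s,z^{[k]})=0,\qquad \partial_{z_i}H(x,s,z^{[k]})=c(x)s^r+\cdots,\quad c\ne0 . $$
By quasianalyticity these identities hold coefficientwise on one interval about $x_0$, and the zeros of $c$ are isolated. Choose $e\in E_i$ in that interval with $c(e)\ne0$.

We use the standard Hensel--Tougeron substitution. Let $S$ be the truncation of $z^{[k]}$ at degree $2r+1$, and set
$$ z_j=S_j+s^{2r+1}\zeta_j\quad(j<i),\qquad z_i=S_i+s^{r+1}\zeta_i . $$
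Then $H=s^{2r+1}\tilde H(x,s,\zeta)$, where $\tilde H$ is of class $\Q$, $\tilde H(x,0,0)=0$ and $\partial_{\zeta_i}\tilde H(x,0,0)=c(x)$. The series $\zeta_j$ corresponding to $z^{[k]}$ vanish at $s=0$, and those with $j<i$ lie in $\mathcal A_i(e)$. By the implicit function theorem at $(e,0,0)$, so does $\zeta_i$. Hence $\hat g_i\in\mathcal A_i(e)$. This contradiction proves \eqref{indep}.

Call a term $\tau$ \emph{prepared at} $(x_0,k)$ if, for $s>0$ and $(x,s,z)$ near $(x_0,0,0)$, the function $\tau(x,s,P_k+s^kz)$ is zero or equals $s^rU(x,s,z)$, with $r\in\Z$ and $U$ a unit of class $\Q$. This persists when $k$ is increased or $x_0$ is moved slightly.

Suppose instead that this function is $s^rH$ for an arbitrary non-zero $\Q$-germ $H$. By \eqref{indep}, $H(x,s,z^{[k]})=c(x)s^{r'}+\cdots$ with $c\ne0$. Since $E$ is perfect, we can move $x_0$ within $E$, as little as we like, so that $c(x_0)\ne0$. Then $\tau$ is prepared at $(x_0,k+r'+1)$.

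It follows by induction that any finitely many radical-free terms can be prepared in this way. Variables, sums, products and reciprocals are covered by the last paragraph. For a restricted function of prepared terms $\tau_j$, first prepare all $1\pm\tau_j$. Then either the arguments stay outside the cube, or they stay inside it and the composite is a $\Q$-germ.

Finally, $(g-P_k)(x_0,s)/s^k\to0$ as $s\to0$. So a prepared term is regular at $(x_0,s,g(x_0,s))$ for all small $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
We use a rational variant of Bang's series (cf.~\cite[Section~2]{N1} and \cite[Section~3]{BBK}). For $1<\theta\le2$ put
$$ \mu_k=(M_{k+1}/M_k)^\theta,\qquad c_k=2^{-k}M_k^\theta\mu_k^{-k},\qquad \varphi_\theta(s)=\sum_{k\ge0}\frac{c_k}{1+\mu_ks}. $$
Log-convexity gives $M_k^\theta\mu_k^{n-k}\le M_n^\theta$, with equality for $k=n$. Hence
\begin{equation}\label{bang}
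2^{-n}M_n^\theta\le\sum_kc_k\mu_k^n\le2M_n^\theta .
\end{equation}
So $\varphi_\theta$ is smooth on $[0,\infty)$, and the sum in \eqref{bang} is the modulus of its $n$-th Taylor coefficient at $0$. It is also holomorphic and bounded for $\operatorname{Re}s>0$. Since $1/(1+\mu t^2)=\operatorname{Re}\,(1+i\sqrt\mu\,t)^{-1}$ for real $t$, the Cauchy--Schwarz inequality and \eqref{bang} yield
\begin{equation}\label{even}
\Big|\frac{d^n}{dt^n}\varphi_\theta(t^2)\Big|\le n!\sum_kc_k\mu_k^{n/2}\le2\,n!\,M_n^{\theta/2}\le2\,n!\,M_n .
\end{equation}

Suppose first that $\Q=\Q_M$. Choose $1=\theta_0<\theta_1<\dots<\theta_N\le2$, and put $g_i=\varphi_{\theta_i}(s)-\varphi_{\theta_i}(0)$. Consider the series whose coefficients of degree $n$ are bounded by $C^{n+1}M_n^{\theta_{i-1}}$ for some $C$. This class is stable under division by $s$. It is stable under substitution into $\Q_M$-functions by log-convexity and Fa\`a di Bruno's formula (see the proof of \cite[Theorem~4.7]{BM2}). It therefore contains $\mathcal A_i(e)$. It does not contain $\hat g_i$, by \eqref{bang} and because $M_n^{1/n}\to\infty$. Thus $E_i=\R$, and Lemma~\ref{criterion} applies.

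For general $\Q$, number the bounded gaps of $E$, and choose distinct points $e_{1k},\dots,e_{Nk}$ in the $k$-th gap. Put
$$ f_i(x)=\sum_k2^{-k}\varphi_2\big((x-e_{ik})^2\big), $$
$$ g_i(x,s)=f_i(x+\sqrt s)+f_i(x-\sqrt s)-2f_i(x). $$
By \eqref{even}, $f_i$ is of class $\Q_M$. In the $k$-th gap the sum of all terms but the $k$-th is analytic, so $e_{ik}$ is the only point of that gap at which $f_i$ is not analytic.

At $e=e_{ik}$ the series $\hat g_j$, $j<i$, therefore converge, and $\mathcal A_i(e)$ consists of $\Q$-germs. If $\hat g_i$ were a $\Q$-germ $G$ at $(e,0)$, then $G(x,-y^2)+2f_i(x)$ would have the harmonic Taylor series $\hat f_i(x+\sqrt{-1}\,y)+\hat f_i(x-\sqrt{-1}\,y)$. By quasianalyticity it would be harmonic, hence analytic. Setting $y=0$ would make $f_i$ analytic at $e$. Thus all $e_{ik}$ lie in $E_i$, and Lemma~\ref{criterion} applies again.
\end{proof}

\section{Construction of counterexamples}

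Both constructions add one radical at a time, by means of the following lemma. The empty tower is allowed, and every set requires it.

\begin{lemma}\label{peel}
Let a quantifier-free formula $\psi$ define a nowhere dense set $B$ near a point $b$, and suppose that all $p$-free subterms of $\psi$ are regular at $b$. Let $\phi$ be a $\Q$-map germ with $\phi(a)=b$. If the germ of $\phi^{-1}(B)$ at $a$ is non-empty and requires $(p_2,\dots,p_d)$, then $\psi$ contains $(p,p_2,\dots,p_d)$.
\end{lemma}

\begin{proof}
The point $b$ lies on the boundary of $B$, so the terms of $\psi$ cannot all have constant sign near $b$. Hence they are not all $p$-free. This settles the case $d=1$.

Let $d>1$. Every subterm $\sqrt[n]{\tau}$ with $\tau$ $p$-free and $n$ arbitrary is a $\Q$-function near $b$. Replace the maximal subterms of this form by restricted $\Q$-functions of rescaled coordinates. Then substitute radical-free terms representing $\phi$. The new formula defines $\phi^{-1}(B)$ near $a$, so it contains $(p_2,\dots,p_d)$. The innermost radical of this tower survived the replacement. In $\psi$, its argument therefore contains a radical of index divisible by $p$.
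\end{proof}

\begin{theorem}\label{exact}
Let $\Q_M$ be any non-analytic quasianalytic Denjoy--Carleman class, and let $n\ge2$.

{\rm (a)} We have $\delta_{\Q_M}(n)=n-1$. This depth is needed for a smoothly embedded $(n-1)$-dimensional cube.

{\rm (b)} There is a subset of $\R^n$, definable in $\R_{\Q_M}$, which needs depth at least $n-2$ in $\R_\Q$ for every quasianalytic system $\Q\supset\Q_M$.
\end{theorem}

\begin{proof}
Define nowhere dense sets $A_N\subset\R\times\R^N$ by $A_1=[-1,2]\times\{0\}$ and
$$ A_{N+1}=\{(x,s,y):\ 0\le s\le1,\ (x,y-g(x,s))\in A_N\}, $$
where $g$ is given by Theorem~\ref{graphs} for $N$. They are definable in $\R_{\Q_M}$ and contain $E\times\{0\}$. We claim that the germ of $A_N$ at each point of $E\times\{0\}$ needs depth at least $N-1$.

Assume this for $N$, and let $\psi$ define $A_{N+1}$ on an open neighbourhood of $(x_0,0,0)$, where $x_0\in E$. That neighbourhood contains a point $b=(x_1,s_1,g(x_1,s_1))$, with $x_1\in E$ and $0<s_1<1$, at which all radical-free subterms of $\psi$ are regular. The $\Q$-map $\phi(x,y)=(x,s_1,y+g(x,s_1))$ sends $(x_1,0)$ to $b$ and pulls $A_{N+1}$ back to $A_N$. By Lemma~\ref{peel} with $p=1$, the depth of $\psi$ is at least $N$.

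The set $A_{n-1}$ proves (b). For (a), take the maps $g$ independent of $x$. Then $A_n=[-1,2]\times A'$, where $A'\subset\R^n$ is a smoothly embedded cube which needs depth at least $n-1$. Theorem~\ref{upper} gives equality.
\end{proof}

We come to the general theorem.

\begin{theorem}\label{towers}
Let $\Q$ be any non-analytic quasianalytic system. For every finite sequence of primes $p_1,\dots,p_d$, some bounded set definable in $\R_\Q$ requires the tower $(p_1,\dots,p_d)$. Moreover, there is a constant $C=C(\Q)\ge2$ such that $\delta_\Q(n)\ge\lfloor\log_Cn\rfloor$ for all $n$. In particular, no bound on the depth of radicals is compatible with quantifier elimination.
\end{theorem}

The proof needs two lemmas. Fix a prime $p$. By Theorem~\ref{rotation}, property $(R_p)$ fails for some $\Gamma,\chi,a,F$. The character $\chi$ is non-trivial, for otherwise $\pi=\mathrm{id}$ would do. Let $q$ be its order and $\Gamma_0$ its kernel. Choose $\gamma\in\Gamma$ such that $\omega=\chi(\gamma)$ has order $q$, and write $\omega_i=\omega^{e_i}$. Split $F=\sum_{j=0}^{q-1}F_j$, where the formal series $F_j$ collects the monomials $x^\beta$ with $\sum\beta_ie_i\equiv j\pmod q$. Put
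$$ t=X^\gamma,\qquad s=t^q,\qquad y_i=t^{-e_i}a_i,\qquad c_j=t^{-j}F_j(a). $$
All entries of $(s,y,c)$ lie in $\HH(\Gamma_0)$. Let $C_p\ge2$ be their number.

\begin{lemma}\label{drop}
Let $\Gamma'\supset\Gamma$ be divisible, and let $K\subset\HH(\Gamma')$ be a finitely generated $\Q$-field containing $s,y,c$. If $v(s)\notin p\,v(K^\times)$, then $\rk K\langle t\rangle<\rk K$.
\end{lemma}

\begin{proof}
Let $m=\rk K$. The $q$-th powers of the $a_i$ and of the entries of $t^jc_j$ lie in $K$ and have non-negative values. Apply Lemma~\ref{unif}(b) to the non-zero ones among these and among the entries of $(s,y,c)$. We get a basis $u$ with
$$ s=u^\alpha U(u),\qquad y_i=Y_i(u),\qquad c_j=V_j(u), $$
where $U$ is a positive unit, and $Y_i$ and the entries of $V_j$ are normal crossings or zero. The hypothesis gives $\alpha\notin p\Z^m$. Writing $\xi^q=(\xi_1^q,\dots,\xi_m^q)$, put
$$ \tilde t=\xi^\alpha U(\xi^q)^{1/q},\qquad \pi_i=\tilde t^{\,e_i}Y_i(\xi^q),\qquad G_j=\tilde t^{\,j}V_j(\xi^q). $$
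These are normal crossings or zero. Their $q$-th powers lie in $\Q_m$, by the choice of $u$ and Lemma~\ref{unif}(a), and hence so do they. At $w=u^{1/q}$ we have $\pi(w)=a$ and $G_j(w)=F_j(a)$. Thus
$$ \Phi=F\circ\pi-\sum_jG_j $$
vanishes at $w$.

Suppose that the lemma is false. By Lemma~\ref{roots}, $\rk K\langle t\rangle=m$. On a small cube $(0,\varepsilon)^m$, the entries of $\Phi(x^{1/q})$ are given by terms whose only radical is $\sqrt[q]{x^\alpha U(x)}$. Its value at $u$ is $t$, and these terms vanish at $u$. By Lemma~\ref{roots} and Corollary~\ref{hahn}, they vanish and are regular at some real point of the cube. So $\Phi$ vanishes on an open set, and $\Phi=0$ by quasianalyticity.

Every exponent occurring in $F_j\circ\pi$ or $G_j$ is congruent to $j\alpha$ modulo $q\Z^m$. These classes are distinct for $0\le j<q$, since $q$ is a power of $p$ and $\alpha\notin p\Z^m$. Therefore $F_j\circ\pi=G_j$ for each $j$, and
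$$ F(\omega_1\pi_1,\dots,\omega_k\pi_k)=\sum_j\omega^jG_j $$
has entries in $\Q_m^\C$. This contradicts the choice of $\Gamma,\chi,a,F$.
\end{proof}

\begin{lemma}\label{hidden}
For every $N\ge1$ there are $m\le C_pN$, a bounded set $\Omega\subset\R^{m-N}$ and a bounded definable map $g:\Omega\to\R^N$ such that any finitely many $p$-free terms in $m$ variables are simultaneously regular at some point of the graph of $g$.
\end{lemma}

\begin{proof}
Order $\Gamma^N$ lexicographically. Its $k$-th factor gives a copy $t^{(k)},s^{(k)},y^{(k)},c^{(k)}$ of our data. For $0\le k\le N$ put
$$ \Delta_k=\{\beta/n:\ \beta\in\Gamma^k\times\Gamma_0^{N-k},\ p\nmid n\}. $$
Then $v(s^{(k)})\notin p\Delta_{k-1}$, since $n(q/p)\gamma\notin\Gamma_0$ when $p\nmid n$.

Among the finitely generated $\Q$-subfields of $\HH(\Delta_0)$ containing all $s^{(k)},y^{(k)},c^{(k)}$, choose one, $K_0$, of least rank $m$. Then $m\le C_pN$. Put $K_k=K_{k-1}\langle t^{(k)}\rangle\subset\HH(\Delta_k)$. Lemma~\ref{drop} applies at every step, so $\rk K_N\le m-N$.

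Let $u$ be a basis of $K_0$. By Lemma~\ref{unif}(b), it is the image of a basis of $K_N$ under a $\Q$-map germ. Hence $u$ belongs to a bounded definable subset of $\R^m$ of dimension at most $m-N$, and so to one of its cells, $S$. After a permutation of coordinates, $S$ is the graph of a definable map $g$ from a subset of $\R^{m-N}$ to $\R^N$.

Let $\T$ be a finite set of $p$-free terms closed under subterms. Their values at $u$ lie in $\HH(\Delta_0)$. By the choice of $K_0$, adjoining these values does not lower the rank. Lemma~\ref{roots} gives a definable set $D$ containing $u$ on which all terms of $\T$ are regular. Since $u\in S\cap D$, this intersection has a real point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{towers}]
We construct non-empty, bounded, nowhere dense sets by induction on $d$, starting with $\{0\}\subset\R$ for the empty tower.

Suppose that $A\subset\R^N$ requires $(p_2,\dots,p_d)$. Then so does its germ at some point of $\overline A$. For $d=1$ this is trivial. For $d>1$, local definitions avoiding the tower on finitely many boxes covering $\overline A$ would otherwise combine into a global one. Translate that point to $0$. Take $g$ from Lemma~\ref{hidden} with $p=p_1$, and put
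$$ B=\{(x,y)\in\Omega\times\R^N:\ y-g(x)\in A\}. $$
This definable set is non-empty, bounded and nowhere dense.

Let $\psi$ be a quantifier-free definition of $B$. Its $p_1$-free subterms are all regular at some point $(x_0,g(x_0))$. The affine map $y\mapsto(x_0,y+g(x_0))$ pulls $B$ back to $A$. By Lemma~\ref{peel}, $\psi$ contains $(p_1,\dots,p_d)$.

The set $B$ lies in a space of dimension at most $C_{p_1}\cdots C_{p_d}$. Adding dummy variables shows that $\delta_\Q$ is non-decreasing. Taking all $p_i=2$, we get $\delta_\Q(n)\ge d$ for $n\ge C_2^{\,d}$.
\end{proof}

\begin{remark}
Together with~\cite{DD}, Theorem~\ref{towers} characterizes the analytic system. Among the quasianalytic systems containing all analytic functions, it is the only one which eliminates quantifiers with radicals of bounded depth. Also, Theorem~\ref{exact}(b) applies to the system of all smooth functions locally definable in $\R_{\Q_M}$, that is, to the richer language considered at the end of~\cite{N1}.
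\end{remark}

\begin{remark}
We do not know whether the logarithmic bound of Theorem~\ref{towers} can be made linear for every non-analytic system, nor whether $n-2$ can be replaced by $n-1$ in Theorem~\ref{exact}(b).
\end{remark}

\end{document}
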